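\documentclass[12pt]{article}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claims}
\newcommand{\claim}[2]{\par\medskip\noindent\refstepcounter{claims}\label{#1}%
{\bf (\theclaims)}~~{\em #2}\par\medskip}
\newcommand{\rc}[1]{(\ref{#1})}

\title{Acyclic $3$-colorability of planar graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is acyclic if every cycle receives at least three colors. We prove that every planar graph of girth at least six has an acyclic $3$-coloring. This improves the bound of seven obtained by Borodin, Kostochka and Woodall in 1999, and leaves five as the only girth for which the largest acyclic chromatic number of a planar graph is unknown.
\end{abstract}

\section{Introduction}

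Our graphs are finite, and they are simple unless we say otherwise. A proper vertex coloring is {\em acyclic} if any two color classes induce a forest. The {\em acyclic chromatic number} of a graph is the least number of colors in such a coloring. The {\em girth} of a graph is the length of its shortest cycle.

Gr\"unbaum~\cite{gru} introduced acyclic colorings and conjectured that five colors suffice for planar graphs, which was proved by Borodin~\cite{bor}. Forbidding triangles does not help, since Kostochka and Mel'nikov~\cite{km} found bipartite planar graphs that need five colors. At the other extreme, every graph with a cycle needs three colors, and it is natural to ask which girth makes three colors sufficient.

Borodin, Kostochka and Woodall~\cite{bkw} proved that planar graphs of girth at least five are acyclically $4$-colorable, and that those of girth at least seven are acyclically $3$-colorable. Borodin, Chen, Ivanova and Raspaud~\cite{bcir} extended the latter result to list coloring, and to all graphs of girth at least seven with maximum average degree less than $14/5$. See~\cite{af,survey} for related results. To our knowledge, it has remained open whether three or four colors are needed for girths five and six. We settle the second of these cases:

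\begin{theorem}\label{thm-main}
Every planar graph of girth at least six is acyclically $3$-colorable.
\end{theorem}

In fact, it suffices that every $n$-vertex subgraph of the planar graph has at most $(3n-3)/2$ edges. This bound is sharp, and we describe all the exceptions that appear when it is raised to $(3n-2)/2$.

\section{Proof of Theorem~\ref{thm-main}}

In this section we allow parallel edges, but not loops. Two parallel edges form a cycle, the {\em digon}. The {\em potential} of a nonempty set $S\subseteq V(G)$ is
$$\rho(S)=\rho_G(S)=3|S|-2|E(G[S])|.$$

A {\em port graph} is a graph in which every vertex has three {\em ports}, and every edge joins a port of one of its ends to a port of the other. Planarity, paths and cycles refer to the underlying graph. A {\em coloring} assigns the colors $1,2,3$ bijectively to the ports of each vertex, subject to two conditions. First, the two ports of each edge get different colors; the remaining color is the {\em type} of the edge. Second, there is no {\em bad} cycle, that is, no cycle whose edges all have the same type. A path has type $k$ if all its edges do.

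A vertex is {\em plain} if all its edges use the same port, and the color of this port is then called the color of the vertex. A subgraph is {\em plain} if all its vertices are plain in this subgraph. We regard ordinary graphs as plain port graphs, and their colorings then correspond to acyclic $3$-colorings. When an edge is understood, we use the same letter for its end and for its port at that end. We need two operations.

\begin{itemize}
\item {\em Contraction.} Let $G[S]$ be connected and let $\varphi$ be a coloring of it. The port graph $G/\varphi$ is obtained by contracting $S$ to a vertex $m$, where an edge that leaves $S$ from a port of color $i$ uses the $i$-th port of $m$. A coloring of $G/\varphi$ permutes the colors of $\varphi$ and gives a coloring of $G$, since a bad cycle not contained in $G[S]$ would yield a bad cycle in $G/\varphi$. For a set $U$ disjoint from $S$,
$$\rho_{G/\varphi}(U\cup\{m\})=\rho_G(U\cup S)-\rho_G(S)+3.$$

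\item {\em Folding.} Let $xvy$ be a path with non-adjacent ends whose edges use the same port of $v$. To fold it, identify $x$ with $y$, matching their ports so that the two used by the path are matched, and merge $vx$ with $vy$. A coloring of the folded graph gives a coloring of the original one. Indeed, a bad cycle would map to a closed walk of one type that uses some edge exactly once.

We can moreover add a vertex $r$ of degree two that completes $xvy$ to a plain $4$-cycle, and give it the color missing on $xvy$. The edges at $r$ then differ in type from $vx$ and $vy$, and so a bad cycle through $r$ would again yield one in the folded graph.
\end{itemize}

A {\em splitting} of a graph is obtained by replacing a vertex with two non-adjacent vertices, the {\em terminals}, and distributing its edges so that each terminal gets at least one. The other vertices form the {\em interior}. We define {\em obstructions} recursively. The digon is an obstruction. If $H_1'$ and $H_2'$ are disjoint splittings of obstructions $H_1$ and $H_2$, with terminals $a,b$ and $p,q$, respectively, then the union of $H'_1$, $H'_2$ and the $4$-cycle $apbq$ is an obstruction. We call $H_1'$ and $H_2'$ its {\em halves} and $apbq$ its {\em central cycle}. The smallest simple obstruction is $K_{3,3}$ minus an edge.

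We prove the following generalization of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-gen}
Let $G$ be a planar port graph such that
\begin{itemize}
\item[(P)] $\rho(S)\ge 2$ for every nonempty $S\subseteq V(G)$, and
\item[(O)] no plain subgraph of $G$ is an obstruction.
\end{itemize}
Then $G$ is colorable.
\end{theorem}

The bound in (P) cannot be lowered, as shown by $K_4$ with one subdivided edge. The next lemma shows that (O) is necessary, and that it holds whenever all potentials are at least three. It also shows that under (P), every obstruction is an induced subgraph. There are infinitely many planar obstructions: split vertices along their cyclic orders, and draw the halves on different sides of the central cycle.

\begin{lemma}\label{lem-basic}
If $H$ is an obstruction, then $\rho(V(H))=2$, every nonempty proper subset of $V(H)$ has potential at least three, $H-v$ is connected for every vertex $v$, and $H$ is not colorable.
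\end{lemma}
\begin{proof}
This is clear for the digon, and we proceed by induction. Let a nonempty set $S$ meet $H'_i$ in a set $S_i$ with $k_i$ terminals. Setting $\rho(\emptyset)=0$, we have $\rho(S)=\rho(S_1)+\rho(S_2)-2k_1k_2$. If $S_i\neq\emptyset$ and $k_i\le 1$, then $S_i$ induces a proper subgraph of $H_i$, and so $\rho(S_i)\ge 3$. If $k_i=2$, then $\rho(S_i)\ge 5$, with equality exactly when $S_i=V(H'_i)$. The first two assertions follow.

Each interior is connected and has an edge to each of its terminals. If $v$ is in the interior of $H_i'$, then every component of $H'_i-v$ contains a terminal. This gives the third assertion.

In a coloring of $H$, we can assume that $a$ and $b$ have the same color while $p$ and $q$ do not. Then $apb$ and $aqb$ have different types, so no path of one type joins $a$ to $b$ in $H'_1$. Hence $H_1$ is colorable, a contradiction.
\end{proof}

A $4$-cycle $apbq$ is {\em crossed} if there are disjoint paths from $a$ to $b$ and from $p$ to $q$, both of length at least two. In a plane graph these paths lie on different sides, and so the cycle is {\em separating}: it has vertices on both sides. Central cycles are crossed. This lets us allow a few short cycles in Theorem~\ref{thm-main}.

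\begin{corollary}\label{cor-short}
Let $G$ be a simple planar graph with $c_i$ cycles of length $i$. If $3c_3+2c_4+c_5\le 9$, then $G$ is acyclically $3$-colorable.
\end{corollary}
\begin{proof}
Give a cycle of length $i$ the weight $\max(6-i,0)$. Let $B$ be a $2$-connected subgraph other than a cycle. Its faces are bounded by distinct cycles, and by Euler's formula their total weight is at least $12-2\rho_B(V(B))$. Hence every block of a subgraph of $G$ has potential at least three, except for at most one of potential two. Gluing two graphs at a vertex adds their potentials and subtracts three, and so (P) holds. In an obstruction, the faces would have weight at least $8$ and the central cycle would add $2$. Thus (O) holds as well.
\end{proof}

The constant $9$ is best possible, since $K_{3,3}$ minus an edge is bipartite and has five $4$-cycles. We need two more properties of obstructions.

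\begin{lemma}\label{lem-split}
Let $H'$ be a splitting of an obstruction $H$, with terminals $x,y$.
\begin{itemize}
\item[(a)] The graph $H'+xy$ is colorable.
\item[(b)] In some coloring of $H'$, the vertices $x$ and $y$ have the same color and are joined by paths of at most one type.
\item[(c)] If $e$ is an edge of the central cycle of $H$, then in some coloring of $H-e$ the ends of $e$ have the same color.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (a) and (b) by induction, the digon being clear. By symmetry, the split vertex belongs to $H'_1$ and is not $b$.

Suppose first that the central cycle is still a cycle in $H'$. Deleting $V(H'_2)$ and identifying $a$ with $b$ turns $H'$ into a splitting of $H_1$ with terminals $x,y$. Color it as required, with color $1$ on $a$ and $b$. By (a), we can color $H_2'$ with colors $2,3$ on $p,q$. A path of one type can leave the first half and return to it only along $apb$ or $aqb$. Hence the coloring has the required property.

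Otherwise, $a$ is split, and $xp$ and $yq$ are edges. For (b), color $H'_1$ with colors $1,2$ on $a,b$. Color $H'_2$ so that $p$ and $q$ have color $3$ and no path of type $1$ joins them. The edges $pb,qb$ have type $1$, and $xp,yq$ have type $2$. No path of one type joins $x$ to $y$ within the first half. Thus there is no bad cycle, and only paths of type $2$ can join $x$ to $y$.

For (a), we can assume that $x$ has a neighbor in the first half. Deleting $V(H'_2)$ and identifying $y$ with $b$ gives a splitting of $H_1$. Color it according to (a), with color $1$ on $x$ and color $2$ on $y$ and $b$. Color $H'_2$ with colors $3,1$ on $p,q$. The edges $xp$ and $pb$ have types $2$ and $1$, and the path $yqb$ has type $3$. A bad cycle would therefore use $yqb$, and would give a bad cycle after the identification.

Finally, for (c), let $e=ap$. Color the halves with colors $1,2,1,3$ on $a,b,p,q$. The three edges between the halves then have distinct types.
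\end{proof}

A {\em flag} in a graph consists of a $4$-cycle $raqb$ and a fifth vertex $u$ adjacent to $q$, where $r,u$ have degree two and $a,q,b$ have degree three.

\begin{lemma}\label{lem-flag}
If $H$ is an obstruction other than the digon and $m\in V(H)$, then $H$ has a crossed $4$-cycle or a flag that does not contain $m$.
\end{lemma}
\begin{proof}
We can assume that $m$ lies on the central cycle, say $m=a$. If some $H_i$ is not the digon, apply induction to $H_i$ and its split vertex. The resulting cycle or flag lies in the interior of $H'_i$, where the degrees are unchanged. A crossing path through the split vertex can be rerouted along the central cycle. If $H_1$ and $H_2$ are both digons, then $H-a$ forms a flag.
\end{proof}

We now outline the proof of Theorem~\ref{thm-gen}. We use the potential method of Kostochka and Yancey~\cite{ky}, and the obstructions play the role of the Ore graphs in~\cite{ky2}. As with the correspondence colorings of Dvo\v{r}\'ak and Postle~\cite{dp}, we enlarge the class of instances so that it is closed under the reductions. Here, ports allow us to contract a colored subgraph while keeping the graph planar.

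We consider a smallest counterexample, and first exclude plain separating $4$-cycles and sets of small potential (claims \rc{c-sep} and \rc{c-gap}). The main reduction folds two edges at a vertex of degree three, and it fails only if it creates an obstruction. Unless this obstruction is a digon, its central cycle comes from a separating $6$-cycle. We show that the rest of the graph lies on one side of this cycle, and find a reducible configuration on the other side (claim \rc{c-fold}). A short discharging argument completes the proof.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $G$ be a plane counterexample minimizing
$$2|V(G)|+2|E(G)|+5N(G),$$
where $N(G)$ is the number of non-plain vertices. Graphs with a lower value are called {\em smaller}. Contracting a connected subgraph with at least two edges gives a smaller graph. Our other reductions create no new non-plain vertices, and all but one of them, in \rc{c-cubic}, decrease $|V|+|E|$. Every graph to which we apply minimality is a minor or a subdivision of $G$, and hence planar.

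\claim{c-basic}{The graph $G$ is connected and simple, has minimum degree at least two, and its vertices of degree two are plain. Every nonempty proper subset of $V(G)$ has potential at least three.}
\begin{proof}
Connectivity and the degree bound are clear. If $v$ is a non-plain vertex of degree two, color $G-v$. We can assume that the first port adjacent to $v$ has color $1$ and the second has color $1$ or $2$. Give the corresponding ports of $v$ the colors $2$ and $3$. The two edges at $v$ get different types, and so $G$ is colorable.

A proper subset of potential two induces a connected graph with at least two edges, which has a coloring $\varphi$. In $G/\varphi$, every set containing the new vertex has potential at least three. Thus $G/\varphi$ satisfies (P) and (O), and $G$ is colorable. Finally, if $G$ had parallel edges, it would now be a plain digon, contrary to (O).
\end{proof}

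We call a vertex of degree two a {\em thread}, and all other vertices {\em big}. An {\em $(a,b)$-vertex} has $a$ big neighbors and $b$ neighbors that are threads. A $(2,1)$-vertex is {\em weak}.

Suppose that the two ports adjacent to a thread are colored. If their colors differ, then the edges at the thread get different types, and it lies on no bad cycle. Otherwise, the thread is {\em active}. Its two edges then get the same type, and we can choose this type in two ways.

We will extend colorings of $G-W$ to a set $W$ with a distinguished vertex $u$ as follows. Shrink $G-W$ to a point $o$; it suffices to avoid bad cycles in the resulting graph. For $u$ we consider three {\em rotations}, obtained from one bijection by cyclic shifts of the colors. Each port of $u$ gets each color in exactly one rotation.

A {\em branch} is a component of $G[W]-u$ together with its edges to $u$ and $o$, or a single edge $uo$. We color each branch so that it contains no bad cycle and joins $u$ to $o$ by paths of at most one type. If there is such a type, it is the {\em demand} of the branch. The demand is {\em flexible} if we can choose it in two ways, and {\em rigid} otherwise. The extension succeeds if the demands are distinct. In particular, it succeeds if there are at most two demands, at most one of them rigid. A thread between $u$ and $o$ makes a flexible demand in one rotation and none in the others.

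\claim{c-low}{No two threads are adjacent. There is no $(1,b)$-vertex with $b\le 3$, and no $(0,b)$-vertex with $b\le 5$.}
\begin{proof}
Suppose that the branches at $u$ are one edge and at most three threads. Two rotations color this edge properly, and in one of them at most one thread is active. Similarly, if the branches are at most five threads, then in some rotation at most one is active. In both cases, every coloring of $G-W$ extends.

Apply this first to a set $W$ of two adjacent threads. Then apply it to the set consisting of a big vertex and its neighboring threads.
\end{proof}

Let $F$ be an induced subgraph of $G$, and let $S\subseteq V(F)$ induce a connected subgraph with at least two edges. The {\em contacts} are the ports of $S$ used by the edges of $F$ that leave $S$. A coloring of $G[S]$ {\em ties} the contacts if they all have the same color $i$, and for both types $k\ne i$, any two of their vertices are joined in $G[S]$ by a path of type $k$.

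\claim{c-tie}{Suppose that contracting $S$ turns the underlying graph of $F$ into an obstruction, and that the vertices outside $S$ are plain in $F$. Then every coloring $\varphi$ of $G[S]$ that does not tie the contacts extends to $F$.}
\begin{proof}
If the contacts do not all have the same color, then $F/\varphi$ is not plain. It satisfies (P) and (O) by Lemma~\ref{lem-basic}, and hence it is colorable.

Otherwise, they all have a color $i$, and for some $k\neq i$, a component $X$ of the spanning forest of type $k$ in $G[S]$ contains some but not all contacts. Shrinking $X$ to $x$ and $S\setminus X$ to $y$, and discarding the edges within $S$, gives a splitting of the obstruction. By Lemma~\ref{lem-split}(b), we can color it so that $x$ and $y$ have color $i$ and are joined by no path of a type other than $k$. No edge of type $k$ joins $X$ to $S\setminus X$, so this coloring combines with $\varphi$.
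\end{proof}

\claim{c-sep}{No plain $4$-cycle of $G$ is separating. In particular, none is crossed.}
\begin{proof}
Let $Q$ be such a cycle; it is induced by \rc{c-basic}. Let $G_1$ and $G_2$ be the subgraphs drawn in its two closed sides. Color $G_1$ and contract it. The resulting graph is not colorable, and it satisfies (P), since $\rho(V(Q))=4$ and proper subsets of $V(G)$ have potential at least three. It therefore has a plain obstruction through the new vertex. This gives a set of potential three that contains $V(Q)$ and lies in $V(G_2)$.

There is a symmetric set in $G_1$. The union of the two has potential two, and so it is $V(G)$. Thus, for $i=1,2$, contracting $Q$ turns $G_i$ into an obstruction, and all vertices outside $Q$ are plain. Let $A_i$ be the set of contacts of $V(Q)$ in $G_i$. By (O), we have $|A_i|\ge 2$.

Any two distinct ports of the vertices of $Q$ differ in some coloring of $Q$. Indeed, we can choose which opposite pair gets equal colors, and we can swap the two unused ports of any vertex. Choose a coloring $\psi$ of $Q$ in which $A_2$ is not monochromatic. If $\psi$ extended to $G_1$, it would extend to $G$ by \rc{c-tie}. Hence $\psi$ ties $A_1$, again by \rc{c-tie}.

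Two vertices of $Q$ that are joined in $Q$ by paths of two types are opposite, and the ports that $Q$ uses at them have the remaining color. So $A_1$ consists of the ports used by $Q$ at two opposite vertices. The same holds for $A_2$ by symmetry, and $A_1\neq A_2$ by the choice of $\psi$. Thus $G$ is a plain obstruction with central cycle $Q$, a contradiction.
\end{proof}

\claim{c-gap}{If $|S|\ge 2$ and $\rho(S)\le 3$, then $V(G)\setminus S$ is empty or consists of one thread.}
\begin{proof}
Let $S\neq V(G)$. By \rc{c-basic}, we have $\rho(S)=3$, and $G[S]$ is connected and contains a cycle. For a coloring $\varphi$ of $G[S]$, the graph $G/\varphi$ satisfies (P), and so it has a plain obstruction through the new vertex. The corresponding subset of $V(G)$ has potential two. Hence $G/\varphi$ itself is this obstruction. If it is the digon, then we are done, so suppose otherwise.

By (O), there are two distinct contacts. They have the same color in $\varphi$, and thus lie on different vertices. Add to $G[S]$ a plain thread adjacent to both. This gives a smaller graph satisfying (P), and it is a minor of $G$ because $G-S$ is connected. A coloring of it would not tie the contacts, so by \rc{c-tie} it is not colorable.

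Therefore it has a plain obstruction, which is not a digon. The central cycle avoids the new thread, since its vertices have degree at least three. Rerouting through $G-S$ shows that this cycle is crossed in $G$, contrary to \rc{c-sep}.
\end{proof}

\claim{c-cubic}{The graph $G$ contains no triangle and no $K_{2,3}$, and all its vertices of degree three are plain.}
\begin{proof}
If $G$ contains a triangle, then by \rc{c-gap} it consists of this triangle and at most one more thread, contrary to \rc{c-low}.

Let $u$ have degree three. If it uses exactly two ports, then make $u$ plain and subdivide by a plain thread the edge that was alone at its port. The new graph is smaller. It satisfies (P) and (O), since sets containing the new thread have potential at least three. In its coloring, contract the edge between $u$ and this thread, using the colors of its ends on the two ports. An edge at $u$ and an edge at the thread can have the same type only if it is the type of the contracted edge. So we obtain a coloring of $G$.

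Suppose that $u$ uses three ports. Let its neighbors be $x_1,x_2,x_3$, where $x_3$ is big by \rc{c-low}. By \rc{c-basic} and \rc{c-gap}, all potentials in $G-u+x_1x_2$ are at least three. Color this graph with colors $1,2$ on $x_1,x_2$. If $x_3$ has color $3$, give the corresponding ports of $u$ the colors $2,3,1$, so that its edges have distinct types. Otherwise, give them the colors $2,1,3$. Then $x_1ux_2$ replaces the edge $x_1x_2$ of type $3$, and $ux_3$ has another type.

Finally, if $G$ contains $K_{2,3}$, then it consists of $K_{2,3}$ and at most one more thread. By \rc{c-low}, there is such a thread and it joins two vertices of the larger part. But then $G$ is a plain obstruction.
\end{proof}

The next claim allows us to prescribe that two ports get different colors.

\claim{c-diff}{Let $J$ be a port graph with all potentials at least three, and let $e$ be a new edge between ports of two distinct vertices of $J$. Suppose that $J+e$ is planar and smaller than $G$, and that $\rho_J(S)\ge 4$ whenever $S$ contains both ends of $e$. Then the two ports differ in some coloring of $J$.}
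\begin{proof}
The graph $J+e$ satisfies (P), so we can assume that it has a plain obstruction $H$, which contains $e$. If $H$ is a digon, then any coloring of $J$ will do. Otherwise, apply Lemma~\ref{lem-split}(b) to a splitting in which one terminal is incident only with $e$. We get a coloring $\varphi$ of $H-e=J[V(H)]$ in which the two ports differ. Since $\rho_J(V(H))=4$, all potentials in $J/\varphi$ are at least three, and so $\varphi$ extends to $J$.
\end{proof}

In particular, suppose that $G[W]$ is connected and contains a big vertex. Then any two distinct ports outside $W$ that are adjacent to $W$ differ in some coloring of $G-W$. This follows from \rc{c-gap} and \rc{c-diff} for ports of different vertices, and it is automatic for ports of the same vertex.

\claim{c-square}{There is no $4$-cycle $raqb$ in which $a,q,b$ have degree three and $r$ is a thread or is weak.}
\begin{proof}
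Let $W$ consist of the cycle and, if $r$ is weak, its neighboring thread $s$. By \rc{c-cubic}, the remaining neighbors $a',q',b'$ of $a,q,b$ lie outside $W$, and $a'\neq b'$. By \rc{c-diff}, we can color $G-W$ with colors $1,2$ on $a',b'$. Color $(a,q,b,r)$ by
\begin{itemize}
\item $(3,2,3,1)$ if $q'$ has color $1$,
\item $(3,1,3,2)$ if $q'$ has color $2$, and
\item $(2,1,3,1)$ or $(3,2,1,2)$ if $q'$ has color $3$.
\end{itemize}
The $4$-cycle is not bad, and $aa'$, $qq'$ and $bb'$ have distinct types. It remains to color $s$. In the first two cases, $ra$ and $rb$ have the same type, and if $s$ is active we give it the other available type. In the last case, we choose the color of $r$ so that $s$ is not active.
\end{proof}

\claim{c-weak}{No two weak vertices are adjacent.}
\begin{proof}
Let $z$ and $v$ be adjacent weak vertices, with neighboring threads $s$ and $s'$, and let $W=\{z,v,s,s'\}$. Let $w,x,t,t'$ be the ports outside $W$ adjacent to $z,v,s,s'$, respectively. Consider a coloring of $G-W$.

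If $w$ and $x$ both have color $1$, color $(z,v)$ by $(2,3)$ or $(3,2)$ so that at most one thread is active, and give that thread type $1$. If $w,x$ have colors $1,2$ and the color of $t$ is not $2$, color $(z,v)$ by $(2,3)$. Then $s$ is not active, and $s'$ gets type $2$ if it is active. Together with the symmetric argument, this shows that the coloring extends if $w,x$ have the same color, or $t,x$ differ, or $t',w$ differ. By \rc{c-diff}, we must have $t=x$ and $t'=w$ as ports.

Let $G'$ be obtained from $G-W$ by adding an edge $e=wx$. If $G'$ has a coloring with colors $1,2$ on $w,x$, then color $(z,v)$ by $(2,1)$ and both threads by $3$. The path $wzvx$ replaces $e$, and we get a coloring of $G$. So $G'$ is not colorable.

If $S$ contains both ends of $e$, then $\rho_{G'}(S)=\rho_G(S\cup W)$. Hence $G'$ satisfies (P), and by \rc{c-basic} it is itself a plain obstruction. It is not the digon, as then $G$ would be a plain obstruction. By \rc{c-sep}, its central cycle contains $e$. Now Lemma~\ref{lem-split}(c) gives a coloring of $G-W$ in which $w$ and $x$ have the same color, a contradiction.
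\end{proof}

\claim{c-thread}{No thread lies on a plain $4$-cycle.}
\begin{proof}
Let $raqb$ be a plain $4$-cycle, where $r$ is a thread. If $q$ is also a thread, then by \rc{c-gap} and \rc{c-diff} we can color $G-\{r,q\}$ so that neither is active. Hence $q$ is big.

Let $G'$ be obtained by deleting $r$ and folding $aqb$, and let $m$ be the identified vertex. Then $G'$ is not colorable, and it is simple by \rc{c-cubic}. For a set $S\subseteq V(G')$ containing $m$, put $R=(S\setminus\{m\})\cup\{r,a,q,b\}$. Then $\rho_G(R)=\rho_{G'}(S\cup\{q\})$. If $q\notin S$ and $q$ has $j$ neighbors in $S\setminus\{m\}$, this equals $\rho_{G'}(S)+1-2j$. Suppose that $\rho_{G'}(S)\le 2$. Since $q$ is big, \rc{c-basic} and \rc{c-gap} show that $\rho_{G'}(S)=2$, and that one of the following holds:
\begin{itemize}
\item[(A)] $q\in S$ and $R=V(G)$; or
\item[(B)] $q\notin S$, the only vertex outside $R$ is a thread $s$, and $q$ is weak and adjacent to $s$.
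\end{itemize}
Thus $G'$ satisfies (P), and it has a plain obstruction $H$ containing $m$. Take $S=V(H)$. A crossed $4$-cycle of $H$ avoiding $m$ would be crossed in $G$. By Lemma~\ref{lem-flag}, there is therefore a flag of $H$ avoiding $m$, with cycle $r'a'q'b'$ and fifth vertex $u'$.

In case (A), only $q$ among the vertices of $H-m$ has a larger degree in $G$ than in $H$. As $q$ is adjacent to $m$, it is neither $r'$ nor $q'$. If $q\notin\{a',b'\}$, the flag contradicts \rc{c-square}. If, say, $q=a'$, then $b'$ and $q'$ contradict \rc{c-weak}. So (B) holds. In particular, on {\em every} plain $4$-cycle of $G$, a vertex opposite to a thread is weak.

In case (B), only the other neighbor of $s$ can have a larger degree in $G$ than in $H$, among the vertices of $H-m$. By \rc{c-square}, it is one of $a',q',b'$, and by \rc{c-weak}, it is $q'$. But then $q'$ has degree four and is opposite to the thread $r'$ on a plain $4$-cycle, a contradiction.
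\end{proof}

\claim{c-conn}{If $|R|\ge 3$, $\rho(R)=4$ and some big vertex lies outside $R$, then $G-R$ is connected.}
\begin{proof}
Suppose that $W$ is the vertex set of a component of $G-R$ that avoids this big vertex. Since $G[R]$ is connected, so is $G-W$. Color $G-W$ and contract it to a vertex $m$. For $U\subseteq W$, the set $U\cup\{m\}$ has potential $\rho_G(U\cup R)-1$, which is at least three by \rc{c-gap}. Hence the contracted graph is colorable, and so is $G$.
\end{proof}

We can now carry out the main reduction.

\claim{c-fold}{Let $v$ be a vertex of degree three with neighbors $u,x,y$, where $u$ is a $(2,1)$-, $(2,2)$- or $(1,4)$-vertex. Then $xvy$ is contained in a plain $4$-cycle.}
\begin{proof}
Suppose not. Fold $xvy$, let $m$ be the identified vertex, and let $G'$ be obtained by then deleting $u$ and $v$. In the folded graph, $v$ is a thread. Hence, after uncoloring the threads adjacent to $u$, any coloring of $G'$ extends to the folded graph as in \rc{c-low}. It follows that $G'$ is not colorable.

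By \rc{c-cubic}, the vertices $x$ and $y$ have at most one common neighbor $v'\ne v$. If it exists, then $xvyv'$ is not plain, and we can match the remaining ports of $x$ and $y$ so that the digon on $m$ and $v'$ is not plain either. Thus $G'$ has no plain digon.

For $S\subseteq V(G')$ containing $m$, put $R=(S\setminus\{m\})\cup\{x,v,y\}$. Since $u\notin R$, we have $\rho_{G'}(S)=\rho_G(R)-2\ge 2$ by \rc{c-gap}. Therefore $G'$ has a plain obstruction $H$ containing $m$, and $H$ is not the digon. Take $S=V(H)$. Then $\rho_G(R)=4$, and $G-R$ is connected by \rc{c-conn}.

If the edges of the central cycle of $H$ formed a cycle in $G$, it would be plain and crossed. Hence the central cycle has the form $mpbq$, and $Z=vxpbqy$ is a cycle of $G$. One interior of $H$ has edges to $p$ and $q$, and the other has edges to $b$ and to $x$ or $y$. Both are connected, and so they lie on different sides of $Z$. Let $I$ be the interior on the side that does not contain $G-R$. The vertices of $I$ have the same degrees in $G$ as in $H$.

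Suppose that $I$ belongs to a splitting of an obstruction other than the digon. By Lemma~\ref{lem-flag}, it contains a flag or a crossed $4$-cycle of that obstruction. The former contradicts \rc{c-thread}. The latter is crossed in $G$, since a path through the split vertex can be rerouted along $Z$, and this contradicts \rc{c-sep}.

So $I$ consists of a single thread $r$. One of $rpbq$, $rxpb$ and $ryqb$ is then a plain $4$-cycle of $G$, again contrary to \rc{c-thread}.
\end{proof}

\claim{c-nbr}{A weak vertex is not adjacent to a $(2,2)$-vertex, to a $(1,4)$-vertex, or to a vertex of degree three.}
\begin{proof}
The first two assertions follow from \rc{c-thread} and \rc{c-fold}, with the weak vertex in the role of $v$.

Let $z$ be weak, with big neighbors $v,w$ and a neighboring thread $s$ whose other neighbor is $t$. Suppose that $v$ has degree three. By \rc{c-fold}, its other two edges lie on a plain $4$-cycle $xvyv'$. Let $J$ be obtained by deleting $z,s,v$ and folding $xv'y$, and let $m$ be the identified vertex.

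For $S\subseteq V(J)$ containing $m$, put $R=(S\setminus\{m\})\cup\{x,v,y,v'\}$. By \rc{c-gap}, we have $\rho_J(S\cup\{v'\})=\rho_G(R)\ge 4$. Hence $\rho_J(S)\ge 3$. Equality requires that $v'\notin S$, that $\rho_G(R)=4$, and that $x,y$ are the only neighbors of $v'$ in $R$.

We claim that $J$ has a coloring in which the port $t$ differs from the port of $m$ used by $mv'$. If $t$ is a port of $x$ or $y$, then by \rc{c-thread} it is not adjacent to $v$, and any coloring of $J$ will do. Otherwise, by \rc{c-diff}, it suffices to exclude a set $S$ containing $m$ and $t$ with $\rho_J(S)=3$.

Given such a set, put $R'=R\cup\{z,s\}$. By \rc{c-thread}, the vertex $v'$ has a neighbor outside $R$. This neighbor is not $z$ by \rc{c-cubic}, and it is not $s$ since $v'\notin S$. So $R'\neq V(G)$. It follows that $w\notin R$, as otherwise $\rho_G(R')=2$. Thus $\rho_G(R')=4$, and $G-R'$ is connected by \rc{c-conn}. This gives a path $vzw\ldots v'$ with no internal vertex in $R$. On the other hand, $R\setminus\{v,v'\}$ has potential six and at least three vertices, so it induces a connected graph by \rc{c-gap}. Hence $xvyv'$ is crossed, contrary to \rc{c-sep}. This proves the claim.

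Take such a coloring, with color $1$ on $x,y$ and color $3$ on $v'$, and extend it by giving $v$ color $2$. Both $vx$ and $vy$ have type $3$. If $w$ has color $3$, give $z$ color $1$. Then $zv$ and $zw$ have different types, and $s$ is not active. Otherwise, give $z$ color $3$. Then $zv$ is the only edge of type $1$ at $v$, and if $s$ is active, we give it a type different from that of $zw$. In both cases we obtain a coloring of $G$.
\end{proof}

\claim{c-three}{A $(3,1)$-vertex has at most two weak neighbors.}
\begin{proof}
Suppose that a $(3,1)$-vertex $u$ has three. Let $W$ consist of these four vertices and their neighboring threads, and color $G-W$. We count the demands over all three rotations. For a weak neighbor $z$ of $u$, let $c_z$ be the color of the port of $u$ adjacent to $z$, and let $d_z$ be the color of the port outside $W$ adjacent to $z$.

Consider a branch formed by $z$ and its thread. In the one rotation with $c_z=d_z$, the two edges from $z$ to big vertices have the same type, which can be chosen in two ways. We give the thread the other type if it is active, and so the demand is flexible. In the other rotations, the color of $z$ is forced and these two edges have different types. The thread is active in at most one of these rotations. We then give it the type of $uz$, which makes a rigid demand. Thus the branch makes at most two demands, at most one of them rigid.

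A branch may also contain two weak vertices $z,z'$ with a common thread. Then $c_z\neq c_{z'}$ by \rc{c-thread}. Each of the equalities $c_z=d_z$ and $c_{z'}=d_{z'}$ gives one flexible demand, and when one of them holds, the thread is handled as before. When neither holds and the thread is active, we can give it the type of $uz$ or the different type of $uz'$. This makes one flexible demand. In total, the branch makes at most four demands, all flexible.

Including the thread at $u$, there are at most seven demands, and at most three of them are rigid. If the extension failed in every rotation, then each rotation would have at least three demands, except for at most one with two rigid demands. This requires at least eight demands, a contradiction.
\end{proof}

Finally, give each vertex $v$ the charge $2\deg(v)-6$. The total charge is $-2\rho(V(G))<0$. Every thread takes $1$ from each of its neighbors, and every weak vertex takes $1/2$ from each of its big neighbors. Threads end with charge zero. A big $(a,b)$-vertex has charge $2a+b-6$ after paying its threads.

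By \rc{c-low} and \rc{c-nbr}, a vertex of degree three is weak or is a $(3,0)$-vertex, and it has no weak neighbors. It therefore ends with charge zero. So do the $(2,2)$- and $(1,4)$-vertices, by \rc{c-nbr}. A $(3,1)$-vertex ends with nonnegative charge by \rc{c-three}. By \rc{c-low}, every other big vertex satisfies $3a/2+b\ge 6$, and so it can pay $1/2$ to each of its big neighbors. Hence the total charge is nonnegative, which is a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm-main} is the case $c_3=c_4=c_5=0$ of Corollary~\ref{cor-short}. More generally, consider a planar graph in which every $n$-vertex subgraph has at most $(3n-2)/2$ edges. By Theorem~\ref{thm-gen} and Lemma~\ref{lem-basic}, it is acyclically $3$-colorable if and only if it contains no obstruction.

The discharging step uses only the density of the graph. Planarity is needed to control the obstructions, most importantly in \rc{c-fold}, where it separates one half of an obstruction from the rest of the graph. We do not know whether every graph with all potentials at least three, planar or not, is acyclically $3$-colorable.

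Our proof does not give the list version of Theorem~\ref{thm-main}. Contraction relies on permuting the colors of an already colored subgraph, which arbitrary lists do not allow.

The case of girth five also remains open. A positive answer would strengthen the theorem of Borodin and Glebov~\cite{bg} that planar graphs of girth five can be partitioned into an independent set and a forest. Since such graphs can be cubic, it would require reductions that do not rely on a nearby vertex of degree two.

\end{document}
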